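\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Hdg}{T^1_{\mathrm{H}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{A partial Bogomolov-Tian-Todorov theorem for varieties with canonical singularities}
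\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Calabi-Yau or Fano variety with arbitrary Gorenstein canonical singularities. The Hodge theory of a resolution determines a subspace of the first order deformations of $X$. We prove that this subspace lifts along every arc in the Kuranishi space, and that the tangent cone of every generically reduced component is invariant under translation by it. In particular, if $X$ is smoothable, every nonzero vector in the subspace has vanishing primary obstruction and is the leading term of a smoothing.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex projective variety of dimension $n\ge 3$ with Gorenstein canonical singularities. We call $X$ \emph{Calabi-Yau} if $\omega_X\simeq\Oh_X$ and $H^1(\Oh_X)=H^2(\Oh_X)=0$, and \emph{Fano} if $\omega_X^{-1}$ is ample. Its first order deformations form the vector space $T^1(X)=\Ext^1(\Omega^1_X,\Oh_X)$, which is the Zariski tangent space of the formal Kuranishi space $\Spec\Lambda$.

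For smooth Calabi-Yau varieties, $\Spec\Lambda$ is smooth by the Bogomolov-Tian-Todorov (BTT) theorem \cite{Bog,Tian,Tod}. Algebraic proofs are due to Ran \cite{Ran} and Kawamata \cite{Kaw}, by $T^1$-lifting, and to Iacono and Manetti \cite{IM}, who show that the controlling $L_\infty$-algebra is quasi-abelian.

Unobstructedness persists for several classes of singular varieties: terminal threefolds \cite{Nam}, $1$-Du Bois local complete intersections \cite{FL}, and varieties with isolated Du Bois complete intersection singularities \cite{Fri}. See \cite{Ten} for recent results in the Fano case. For general canonical singularities it is false: Gross \cite{Gross} found Calabi-Yau varieties lying on two different smoothing components. One is thus led to ask which part of $T^1(X)$ is still controlled by Hodge theory.

Let $f\colon Y\to X$ be a projective resolution. By Serre duality, the transpose of the pullback
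\[
\rho\colon H^{n-1}(X,\Omega^1_X\otimes\omega_X)\longrightarrow
H^{n-1}(Y,\Omega^1_Y\otimes f^*\omega_X)
\]
takes values in $T^1(X)$. We denote its image by $\Hdg(X)$ and call its elements \emph{Hodge deformations}. In the Calabi-Yau case $\Hdg(X)$ is a quotient of $H^{n-1,1}(Y)$. A Hodge deformation need not be locally trivial, nor induced by a deformation of $Y$. We prove the following results, in which the singularities are not assumed to be isolated or complete intersections.

\begin{theorems}[A]
Let $X$ be Calabi-Yau or Fano, and let $\sX$ be a deformation of $X$ over $\C[[t]]$. Then every Hodge deformation of $X$ extends to a first order deformation of $\sX$ relative to $\C[[t]]$.
\end{theorems}

\begin{theorems}[B]
Let $X$ be Calabi-Yau or Fano, and let $S$ be an irreducible component along which $\Spec\Lambda$ is generically reduced, for instance a smoothing component. Then the reduced tangent cone $C(S)\subset T^1(X)$ satisfies
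\[ C(S)+\Hdg(X)=C(S).\]
In particular, every nonzero $\xi\in\Hdg(X)$ has vanishing primary obstruction, and $S$ contains an arc $t^m\xi+O(t^{m+1})$ for some $m\ge1$.
\end{theorems}

These theorems fall short of a full BTT theorem for $\Hdg(X)$ in two respects. We do not prove that one can take $m=1$, so we do not prove that Hodge deformations are unobstructed. Moreover, Theorem B says nothing when the Kuranishi space has no generically reduced component.

Theorem A is a $T^1$-lifting statement in the sense of \cite{Ran,Kaw}, restricted to a subspace and to arcs. Its proof combines the freeness of logarithmic Hodge cohomology on a semistable model \cite{Ste,IKN} with the Hodge-Riemann relations. The comparison of $T^1(X)$ with Hodge cohomology of a resolution goes back to work on threefolds \cite{Nam,NS}. Theorem B then follows from the classical relation between limits of tangent spaces and tangent cones \cite{LT}. Its conclusion is analogous to the description by Diaz and Harris \cite{DH} of the tangent cone of the equigeneric locus of a plane curve singularity.

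Section~\ref{sec.review} recalls the deformation theory that we need. In Section~\ref{sec.hodge} we define Hodge deformations and translate their lifting into a statement about torsion classes. Such classes are studied in Section~\ref{sec.ss}, and tangent cones in Section~\ref{sec.cones}. Theorems A and B are proved in Section~\ref{sec.proof}.

\section{Review of deformations along arcs}\label{sec.review}

We write $R=\C[[t]]$ and $R_m=R/(t^m)$. Unless otherwise stated, $X$ is Calabi-Yau or Fano. Canonical singularities are rational, and in the Fano case $H^i(\Oh_X)=0$ for $i>0$ by Kawamata-Viehweg vanishing.

The functor $\Def_X$ has a hull \cite{Sch}
\[
\Lambda=\C[[x_1,\dots,x_N]]/I,\qquad I\subset(x_1,\dots,x_N)^2,
\]
and the coordinates $x_i$ identify $T^1(X)$ with $\C^N$. Since $H^2(\Oh_X)=0$, an ample line bundle extends to every infinitesimal deformation. By Grothendieck's existence theorem, every formal deformation of $X$ is therefore the completion of a flat projective family.

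Let $A$ be a quotient of $\C[[x_1,\dots,x_N]]$. An \emph{arc} in $\Spec A$ is a local homomorphism of $\C$-algebras $\gamma\colon A\to R$. We denote by $\Der_\gamma(A)$ the module of continuous $\C$-derivations $A\to R$, where $A$ acts on $R$ through $\gamma$. If $g_1,\dots,g_r$ are equations for $A$, the map $D\mapsto(Dx_i)_i$ gives
\begin{equation}\label{eq.der}
\Der_\gamma(A)=\Big\{a\in R^N\;\Big|\;\sum_i\gamma(\partial g_j/\partial x_i)\,a_i=0\text{ for all }j\Big\}.
\end{equation}
We write $D(0)\in\C^N$ for the value of $D$ at $t=0$.

An arc $\gamma$ in $\Spec\Lambda$ defines a flat projective family $\sX\to\Spec R$. Let $L_{\sX/R}$ be its cotangent complex. The module
\[T^1(\sX/R)=\Ext^1(L_{\sX/R},\Oh_{\sX})\]
classifies the flat extensions of $\sX$ to $R[\epsilon]/(\epsilon^2)$, compatibly with base change \cite[III.2]{Ill}.

\begin{lemma}\label{lem.versal}
If $\xi\in T^1(X)$ lies in the image of $T^1(\sX/R)$, then $\xi=D(0)$ for some $D\in\Der_\gamma(\Lambda)$.
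\end{lemma}

\begin{proof}
A lift of $\xi$ gives, for every $m$, a deformation over $R_m[\epsilon]$ which restricts to $\sX\otimes R_m$ for $\epsilon=0$ and to $\xi$ for $t=0$. The hull is smooth over $\Def_X$, so this deformation is induced by a homomorphism $\gamma+\epsilon D_m\colon\Lambda\to R_m[\epsilon]$. The hull has the same tangent space as $\Def_X$, so $D_m(0)=\xi$.

Thus the derivations $\Lambda\to R_m$ along $\gamma$ with value $\xi$ at $t=0$ form an inverse system of nonempty finite dimensional affine spaces. This system satisfies the Mittag-Leffler condition, and so its limit is nonempty.
\end{proof}

A \emph{smoothing component} is an irreducible component of $\Spec\Lambda$ over whose generic point the versal family is smooth.

\begin{lemma}\label{lem.smoothing}
The scheme $\Spec\Lambda$ is generically reduced along every smoothing component.
\end{lemma}

\begin{proof}
Embed $X$ in a projective space with $H^1(\Oh_X(1))=0$, and let $\mathcal H$ be the Hilbert scheme. This vanishing and $H^2(\Oh_X)=0$ imply that embedded deformations are smooth over abstract ones. Hence $\widehat{\Oh}_{\mathcal H,[X]}$ is a power series ring over $\Lambda$.

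By semicontinuity the same vanishings hold at nearby points of $\mathcal H$. A nearby smooth fibre is again Calabi-Yau or Fano; in the first case the canonical bundle stays trivial because $H^1(\Oh_X)=0$. Such a fibre is unobstructed, by the BTT theorem or by Kodaira-Nakano vanishing, and so it is a smooth point of $\mathcal H$. Since the local rings of $\mathcal H$ are excellent, regularity at these points passes to the completion, and then to $\Lambda$.
\end{proof}

\section{Hodge deformations and duality}\label{sec.hodge}

The cohomology sheaves of $L_X$ in negative degrees are supported on the singular locus, which has dimension at most $n-2$. Therefore
\[H^{n-1}(X,L_X\otimes\omega_X)=H^{n-1}(X,\Omega^1_X\otimes\omega_X).\]
As $X$ is Gorenstein, composition gives a perfect pairing
\[
\langle\ ,\ \rangle\colon T^1(X)\times H^{n-1}(X,\Omega^1_X\otimes\omega_X)\longrightarrow H^n(X,\omega_X)=\C.
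\]

\begin{definition}
The space $\Hdg(X)\subset T^1(X)$ of \emph{Hodge deformations} is the annihilator of the kernel of the pullback $\rho$.
\end{definition}

This does not depend on the resolution. Indeed, if $g\colon Y'\to Y$ is a birational morphism of smooth projective varieties, the trace splits the map $\Omega^1_Y\to Rg_*\Omega^1_{Y'}$.

\begin{example}
If $X$ is smooth, then $\Hdg(X)=T^1(X)$. The same holds if $n\ge4$ and the singularities of $X$ are ordinary double points. In that case let $f$ be the blow-up of the singular points. The cohomology of a quadric gives $R^{n-2}f_*\Omega^1_Y=0$, and the Leray spectral sequence shows that $\rho$ is injective. So Hodge deformations may smooth singular points.
\end{example}

Let $\pi\colon\sX\to\Spec R$ be a flat projective deformation of $X$. The sheaf $\omega_{\sX/R}$ is invertible. Put
\[
K=R\Gamma(\sX,L_{\sX/R}\otimes\omega_{\sX/R}),
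\]
a bounded above complex with finitely generated cohomology. For $c\in H^{n-1}(K)$, denote by $c_0\in H^{n-1}(X,\Omega^1_X\otimes\omega_X)$ its restriction to $X$.

\begin{lemma}\label{lem.dual}
A vector $\xi\in T^1(X)$ lifts to $T^1(\sX/R)$ if and only if $\langle\xi,c_0\rangle=0$ for every torsion element $c\in H^{n-1}(K)$.
\end{lemma}

\begin{proof}
For a finitely generated $R$-module $M$ we have $\pi^!M=\pi^*M\otimes\omega_{\sX/R}[n]$. Grothendieck duality gives an isomorphism
\[
\Ext^1(L_{\sX/R},\pi^*M)\simeq\Hom_{D(R)}(K[n-1],M),
\]
natural in $M$. Since $R$ is a principal ideal domain, $K$ is the direct sum of its shifted cohomology modules. The right hand side is therefore
\[
\Hom_R(H^{n-1}(K),M)\oplus\Ext^1_R(H^n(K),M).
\]

For $M=\C$ the left hand side is $T^1(X)$, by flat base change for the cotangent complex. The duality isomorphism is composition with the trace, so the first component of $\xi$ is the functional $c\mapsto\langle\xi,c_0\rangle$.

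Now consider the surjection $R\to\C$. It is surjective on the second summand, because $\Ext^2_R=0$. On the first summand, a functional lifts to $R$ exactly when it vanishes on the torsion submodule.
\end{proof}

\section{Semistable models and torsion classes}\label{sec.ss}

Let $\sY$ be a regular scheme, flat and projective over $R$, whose special fibre $\sY_0$ is a reduced simple normal crossing divisor. Denote by $\Omega^p_{\sY/R}(\log)$ the locally free sheaf of relative $p$-forms with logarithmic poles along $\sY_0$. We use the following theorem of Steenbrink.

\begin{theorem}[\cite{Ste,IKN}]\label{thm.free}
The $R$-modules $H^q(\sY,\Omega^p_{\sY/R}(\log))$ are free.
\end{theorem}

For the truncated bases $R_m$, freeness and compatibility with base change are contained in \cite[\S7]{IKN}; see also \cite{FFR}. The statement over $R$ follows by the theorem on formal functions.

The next result needs no hypothesis on the canonical class.

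\begin{proposition}\label{prop.isotropic}
Let $\sZ\to\Spec R$ be flat and projective, with special fibre a normal variety $Z$ of dimension $n$, and let $W\to Z$ be a projective resolution. Let $c\in H^{n-1}(\sZ,\Omega^1_{\sZ/R})$ be a torsion class, with pullback $c_W\in H^{1,n-1}(W)$. Then
\[\int_W c_W\wedge\overline{c_W}=0.\]
\end{proposition}

\begin{proof}
Any two resolutions are dominated by a third, so the integral does not depend on $W$. Neither the hypothesis nor the conclusion is affected by a base change $t\mapsto t^e$.

Take a log resolution of $(\sZ,Z)$ which is an isomorphism over the smooth locus of $\sZ\to\Spec R$, and apply semistable reduction \cite{KKMS}. The toroidal modifications involved do not alter that locus. After a base change we thus obtain a projective birational morphism $\sY\to\sZ$, with $\sY$ as in Theorem~\ref{thm.free}, which is an isomorphism over the smooth points of $Z$.

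We may take for $W$ the strict transform of $Z$. Let $E=\sum E_j$ be the intersection of $W$ with the other components of $\sY_0$. The image $Z_j$ of $E_j$ lies in the singular locus of $Z$, and so $\dim Z_j\le n-2$.

By Theorem~\ref{thm.free}, the image of $c$ in $H^{n-1}(\sY,\Omega^1_{\sY/R}(\log))$ is zero. The restriction of $\Omega^1_{\sY/R}(\log)$ to $W$ is $\Omega^1_W(\log E)$, so $c_W$ maps to zero in $H^{n-1}(W,\Omega^1_W(\log E))$. The connecting map of the residue sequence
\[
0\to\Omega^1_W\to\Omega^1_W(\log E)\to\bigoplus_j\Oh_{E_j}\to0
\]
is, up to a nonzero constant, the sum of the Gysin maps of the inclusions $i_j\colon E_j\to W$. Hence
\[
c_W=\sum_j i_{j*}b_j,\qquad b_j\in H^{0,n-2}(E_j).
\]

On the other hand, $i_j^*c_W$ is pulled back from $H^{n-1}(Z_j,\Omega^1_{Z_j})$. This group vanishes because $\dim Z_j\le n-2$. By the projection formula,
\[
\int_Wc_W\wedge\overline{c_W}=\sum_j\int_{E_j}b_j\wedge\overline{i_j^*c_W}=0.\qedhere
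\]
\end{proof}

\section{Derivations and tangent cones}\label{sec.cones}

In this section $A$ is an integral quotient of $\C[[x_1,\dots,x_N]]$ of dimension $e\ge1$, with maximal ideal $\mathfrak m$. Its reduced tangent cone $C\subset\C^N$ is the zero set of the initial forms of its equations. The projectivization $\mathbb P(C)$ is the support of the exceptional divisor of the blow-up of $\mathfrak m$, and it has pure dimension $e-1$.

The following is a formal version of a standard fact on limits of tangent spaces; compare \cite{LT}.

\begin{proposition}\label{prop.cylinder}
Let $0\ne h\in A$ and $\xi\in\C^N$. Assume that for every arc $\gamma$ in $\Spec A$ with $\gamma(h)\ne0$ there is $D\in\Der_\gamma(A)$ with $D(0)=\xi$. Then $C+\C\xi=C$.
\end{proposition}

\begin{proof}
In characteristic zero, the Jacobian matrix of the equations of $A$ has rank $N-e$ over the fraction field of $A$. Multiply $h$ by a nonzero minor of this size. By \eqref{eq.der}, the module $\Der_\gamma(A)$ then has rank at most $e$ whenever $\gamma(h)\neq0$.

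Let $\widetilde S$ be the normalization of the blow-up of $\mathfrak m$. Fix an irreducible component $C'$ of $C$, and a prime divisor $F\subset\widetilde S$ mapping finitely onto $\mathbb P(C')$. A general closed point $z\in F$ has the following properties:
\begin{enumerate}
\item $\widetilde S$ and $F$ are regular at $z$;
\item near $z$, the zero loci of $h$ and of $\mathfrak m$ are contained in $F$;
\item $F\to\mathbb P(C')$ is \'etale at $z$.
\end{enumerate}

Write $\widehat{\Oh}_{\widetilde S,z}=\C[[s,y_1,\dots,y_{e-1}]]$, where $s$ is an equation of $F$. By (2), $h$ is a unit times a power of $s$, and
\[
(x_1,\dots,x_N)=s^m\phi(s,y),\qquad m\ge1,\quad v:=\phi(0,0)\ne0.
\]
Let $\gamma$ be the arc $s=t$, $y=0$; it satisfies $\gamma(h)\neq0$. Differentiate the equations of $A$ with respect to $s$ and to the $y_k$, and divide by powers of $s$. By \eqref{eq.der}, the values along $\gamma$ of the $e$ vectors
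\[
m\phi+s\frac{\partial\phi}{\partial s},\quad
\frac{\partial\phi}{\partial y_1},\ \dots,\ \frac{\partial\phi}{\partial y_{e-1}}
\]
belong to $\Der_\gamma(A)$.

By (3), their values at $t=0$ form a basis of the tangent space $T_vC'$. They therefore span a direct summand of $R^N$ of rank $e$. This summand is contained in $\Der_\gamma(A)$, which has rank at most $e$, so the two coincide. The hypothesis now gives $\xi\in T_vC'$.

Thus the constant vector field $\partial_\xi$ is tangent to $C'$ on a dense subset, and so it preserves the ideal of $C'$. By Taylor's formula, $C'$ is invariant under translation by $\C\xi$.
\end{proof}

\begin{lemma}\label{lem.leading}
Let $0\ne v\in C$ and $0\ne h\in A$. There are an arc $\gamma$ in $\Spec A$ and an integer $m\ge 1$ such that $\gamma(h)\ne0$ and $(\gamma(x_i))_i=t^mv+O(t^{m+1})$.
\end{lemma}

\begin{proof}
We may assume $v_1\ne0$. Let $B$ be the completed local ring of the blow-up of $\mathfrak m$ at $[v]$. The element $hx_1$ is not a zero divisor in $B$, so there is a prime $\mathfrak q$ with $\dim B/\mathfrak q=1$ and $hx_1\notin\mathfrak q$. The normalization of $B/\mathfrak q$ is isomorphic to $R$, and it defines an arc $\gamma$ with $\gamma(h)\ne0$. The quotient $\gamma(x_i)/\gamma(x_1)$ takes the value $v_i/v_1$ at $t=0$. It remains to rescale $t$.
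\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

\begin{theorem}\label{thm.A}
Let $X$ be Calabi-Yau or Fano, and let $\sX\to\Spec R$ be a flat projective deformation of $X$. Then the image of $T^1(\sX/R)\to T^1(X)$ contains $\Hdg(X)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.dual}, it suffices to show that $\rho(c_0)=0$ for every torsion class $c\in H^{n-1}(K)$. We replace $c$ by its image in $H^{n-1}(\sX,\Omega^1_{\sX/R}\otimes\omega_{\sX/R})$, which is again torsion.

Suppose that $X$ is Calabi-Yau. Since $H^1(X,\omega_X)=0$, a trivialization of $\omega_X$ extends to a trivialization of $\omega_{\sX/R}$. Proposition~\ref{prop.isotropic} shows that the class $a=\rho(c_0)\in H^{1,n-1}(Y)$ satisfies $\int_Ya\wedge\overline a=0$. The singularities of $X$ are rational, so duality gives
\[
h^{2,n}(Y)=h^{n-2}(\Oh_Y)=h^{n-2}(\Oh_X)=h^2(\Oh_X)=0.
\]
Thus $a$ is primitive for every K\"ahler class on $Y$, and the Hodge-Riemann relations force $a=0$.

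Suppose now that $X$ is Fano. Choose $d\ge2$ such that $\omega_X^{-d}$ is very ample, and a general divisor $B\in|\omega_X^{-d}|$. Then $B_Y=f^*B$ is smooth. Since $H^1(X,\omega_X^{-d})=0$, the equation of $B$ extends to $\sX$. It defines a cyclic cover
\[
q\colon\sZ=\Spec_{\sX}\Big(\bigoplus_{j=0}^{d-1}\omega_{\sX/R}^{\,j}\Big)\longrightarrow\sX,
\]
flat over $R$. The special fibre $Z$ is connected, Cohen-Macaulay and regular in codimension one, and so it is a normal variety. The corresponding cyclic cover $W\to Y$, branched along $B_Y$, is a resolution of $Z$.

Put $M=f^*\omega_X$, and let $\chi$ be the character by which the covering group acts on the summand $M$ of the direct image of $\Oh_W$. The $\chi$-part of the direct image of $\Omega^1_W$ is $\Omega^1_Y(\log B_Y)\otimes M$; see \cite[\S3]{EV}. The line bundle $M^{-1}$ is nef and big, both on $Y$ and on $B_Y$. Kawamata-Viehweg vanishing gives
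\begin{equation}\label{eq.KV}
H^{n-2}(B_Y,M|_{B_Y})=0,\qquad H^{n-2}(Y,M)=0.
\end{equation}
By the first equality and the residue sequence, the map
\[
H^{n-1}(Y,\Omega^1_Y\otimes M)\longrightarrow
H^{n-1}(Y,\Omega^1_Y(\log B_Y)\otimes M)=H^{1,n-1}(W)^\chi
\]
is injective. Let $a$ be the image of $\rho(c_0)$. We must show that $a=0$.

The natural map $\Omega^1_{\sX/R}\otimes\omega_{\sX/R}\to q_*\Omega^1_{\sZ/R}$ sends $c$ to a torsion class whose pullback to $W$ is $a$. Hence $\int_Wa\wedge\overline a=0$ by Proposition~\ref{prop.isotropic}.

The space $H^{2,n}(W)^\chi$ is dual to the complex conjugate of $H^{0,n-2}(W)^\chi=H^{n-2}(Y,M)$, so it vanishes by \eqref{eq.KV}. Therefore $a$ is primitive for a K\"ahler class invariant under the covering group. The Hodge-Riemann relations give $a=0$.
\end{proof}

\begin{theorem}\label{thm.B}
Let $X$ be Calabi-Yau or Fano, and let $\mathfrak p$ be a minimal prime of $\Lambda$ such that $\Lambda_{\mathfrak p}$ is a field. Then the reduced tangent cone of $S=\Spec(\Lambda/\mathfrak p)$ satisfies $C(S)+\Hdg(X)=C(S)$.
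\end{theorem}

\begin{proof}
If $\dim S=0$, then $\Lambda=\C$ and $T^1(X)=0$. Assume $\dim S>0$. Since $\mathfrak p\Lambda_{\mathfrak p}=0$, there is $h\in\Lambda\setminus\mathfrak p$ with $h\mathfrak p=0$.

Let $\xi\in\Hdg(X)$, and let $\gamma$ be an arc in $S$ with $\gamma(h)\ne0$. By Theorem~\ref{thm.A} and Lemma~\ref{lem.versal}, there is $D\in\Der_\gamma(\Lambda)$ with $D(0)=\xi$. For every $g\in\mathfrak p$,
\[
0=D(hg)=\gamma(h)D(g)+\gamma(g)D(h)=\gamma(h)D(g).
\]
Hence $D(g)=0$, and $D$ belongs to $\Der_\gamma(\Lambda/\mathfrak p)$. We conclude by Proposition~\ref{prop.cylinder}.
\end{proof}

\begin{corollary}\label{cor.main}
Let $X$ be Calabi-Yau or Fano, and assume that $\Spec\Lambda$ has a generically reduced component $S$. Then:
\begin{enumerate}
\item every $\xi\in\Hdg(X)$ extends to a deformation over $\C[t]/(t^3)$;
\item every nonzero $\xi\in\Hdg(X)$ is the leading coefficient of an arc in $S$;
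\item if $\rho$ is injective, then $X$ has unobstructed deformations.
\end{enumerate}
The hypothesis holds for every smoothing component $S$, and in that case the arc in \textup{(2)} can be chosen with smooth generic fibre.
\end{corollary}

\begin{proof}
Since $0\in C(S)$, Theorem~\ref{thm.B} gives $\Hdg(X)\subset C(S)$. So the initial form of every element of $I$ vanishes on $\Hdg(X)$. In particular the quadratic parts of the elements of $I$ vanish at $\xi$, and $x_i\mapsto\xi_it$ defines a homomorphism $\Lambda\to\C[t]/(t^3)$. This proves (1).

Item (2) follows from Lemma~\ref{lem.leading}. If $\rho$ is injective, then $\Hdg(X)=T^1(X)$. No nonzero form vanishes on the whole of $T^1(X)$, so $I=0$, which proves (3).

For the last assertion use Lemma~\ref{lem.smoothing}, and apply Lemma~\ref{lem.leading} to a nonzero function $h$ on $S$ which vanishes on the locus of singular fibres.
\end{proof}

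\begin{remark}
One cannot replace $\Hdg(X)$ by $T^1(X)$ in Theorem~\ref{thm.A} or in Theorem~\ref{thm.B}. Otherwise the proof of Corollary~\ref{cor.main}(3) would show that every smoothable Calabi-Yau variety is unobstructed, contradicting \cite{Gross}.
\end{remark}

\begin{remark}
Lifting along arcs cannot by itself give $m=1$ in Theorem B. On the cusp $y^2=x^3$ the vector $\partial/\partial x$ extends to a derivation along every arc, yet it is not the velocity of any arc. We do not know whether a Hodge deformation can behave in this way.
\end{remark}

\end{document}
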